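# Exact spin textures in slowly rotating spin-1 Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground states of a slowly rotating spin-1 condensate are determined rigorously in the mean-field lowest Landau level theory, with no symmetry assumption and no truncation of the basis. For every ferromagnetic coupling, we obtain the complete phase diagram up to three times the critical value of the rotation parameter. The only rotating ground states in this range are a $4\pi$ skyrmion and, at weak spin coupling, a polar-core vortex. For antiferromagnetic coupling we find the exact critical rotation. The onset is continuous and breaks azimuthal symmetry when $c_2/c_0<1/3$, and is a jump to a $\pi$-disclination when $1/3\le c_2/c_0\le1$. The $\pi$-disclination is proved to be the unique ground state on an explicit interval of rotation speeds.

---

A spin-1 condensate can store angular momentum by twisting its spin order [1]. Selecting the best twist is a nonconvex problem with many local minima, and a numerical search cannot certify that it has found the lowest one. Here we identify global minima by proving lower bounds on the energy which the textures saturate.

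Candidate textures were found numerically in Refs. [2]. Within the lowest Landau level, Mueller [3] concluded that skyrmions carry the angular momentum of a ferromagnetic gas and $\pi$-disclinations that of an antiferromagnetic gas. Reijnders et al. [4] studied the slowly rotating mean-field states for general spin coupling. These two works are the closest to ours. We claim neither the textures nor the energy crossings between particular trial states as new. What is new is the proof that no other state has lower energy, together with the exact thresholds that follow from it.

The exact ground states known to us at slow rotation concern spin-independent interactions [4,5] or a single component [6,7]. In the scalar case the critical rotation is known to be $\eta=4$, in the notation below [7]. Recent theorems on vortex lattices [8] address the opposite limit of fast rotation.

Throughout we use the mean-field lowest Landau level energy of Ref. [3], with no magnetic field and no constraint on the magnetization. This Article covers (i) the spin-independent gas, as an introductory example; (ii) the order parameter; (iii) three inequalities on which the proofs rest; (iv) results; and (v) their implications. The appendices prove the results.

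## I. Introduction

We begin with spin-independent interactions, for which convexity solves the problem. Measuring lengths in units of $d=\sqrt{\hbar/m\omega}$, we write

$$\psi=\sum_{j\ge0}v_j\varphi_j,\qquad \varphi_j=\frac{z^je^{-|z|^2/2}}{\sqrt{\pi j!}},\qquad v_j\in\mathbb C^3 .$$

Let $\gamma_{jk}=v_j^\dagger v_k$, $p_j=\gamma_{jj}$ and $P_n=\sum_{j\ge n}p_j$, normalized so that $P_0=1$. The angular momentum per particle is $\ell=\sum jp_j$, and the density is $\rho=|\psi|^2$. Up to an additive constant and a positive factor, the energy in the rotating frame is $\sigma\ell+A$, where

$$A=2\pi\int\rho^2,\qquad \sigma=\frac2\eta,\qquad \eta=\frac{Nc_0}{2\pi d^2\hbar(\omega-\Omega)} .$$

Here $c_0>0$ is the density coupling. Faster rotation means larger $\eta$.

Separating $\rho$ into its angular average and the remainder gives

$$A=A_0(p)+A',\qquad A_0(p)=\sum_{jk}K_{jk}p_jp_k,\qquad K_{jk}=2^{-j-k}\binom{j+k}{j}.$$

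The density determines $\gamma$. Hence $A_0$ is positive definite, and $A'\ge0$ vanishes only for diagonal $\gamma$.

Expand about a distribution $q=(q_0,q_1,q_2,0,\dots)$:

$$\sigma\ell+A_0(p)=[\sigma\ell+A_0](q)+\sum_jh_j(p_j-q_j)+A_0(p-q),\tag{1}$$

with $h_j=\sigma j+2\sum_kK_{jk}q_k$. The identity $2(K_{jk}-K_{j+1,k})=K_{jk}[1-k/(j+1)]$ gives

$$h_1-h_0=\sigma-q_0+\frac{q_2}4,\qquad h_2-h_1=\sigma-\frac{q_0}2-\frac{q_1}4,\qquad h_{j+1}-h_j\ge\sigma-\frac14\quad(j\ge2).\tag{2}$$

The choice $q=(1-x,x,0)$, $\sigma=1-x$ makes $h_0=h_1\le h_2\le\cdots$ for $x\le2/3$. Therefore

$$A+(1-x)\ell\ge1-\frac{x^2}2,\qquad 0\le x\le\frac23,\tag{3}$$

with equality only for $\gamma=\mathrm{diag}(1-x,x,0,\dots)$. The choice $q=(\frac13,\frac13,\frac13)$, $\sigma=\frac14$ similarly gives

$$A+\ell/4\ge17/24.\tag{4}$$

These minimizers agree with the known spin-independent solution [4,5]. The spin interaction is not a function of $\gamma$, so it requires further arguments.

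## II. The order parameter

Let $c=c_2/c_0>-1$ be the ratio of the spin and density couplings. Positive scattering lengths correspond to $-1<c<1/2$. In Cartesian components the spin density obeys $|\mathbf S|^2=\rho^2-|\psi\cdot\psi|^2$, where the dot product involves no complex conjugation. The energy is

$$E=\sigma\ell+(1+c)A-cB,\qquad B=2\pi\int|\psi\cdot\psi|^2=\sum_{n\ge0}|b_n|^2.$$

With $t_{jk}=v_j\cdot v_k$, one has $b_n=2^{-n/2}\sum_k\binom nk^{1/2}t_{k,n-k}$. In particular,

$$b_0=t_{00},\qquad b_1=\sqrt2\,t_{01},\qquad b_2=t_{02}+t_{11}/\sqrt2.$$

A minimizer exists, because sets of bounded $\ell$ are compact in $L^2$ and $A,B$ are continuous. "Unique" will always mean unique up to a global phase and a spin rotation.

Let $e_1,e_2,e_3$ be a real orthonormal basis, and set $e_\pm=(e_1\pm ie_2)/\sqrt2$. The uniform states are $e_+\varphi_0$ (ferromagnetic) and $e_3\varphi_0$ (nematic). We need four further states, all with diagonal $\gamma$:

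| State | $\psi$ | $B$ |
|---|---|---|
| $4\pi$ skyrmion | $\sqrt{p_0}\,e_+\varphi_0+\sqrt{p_1}\,e_3\varphi_1-\sqrt{p_2}\,e_-\varphi_2$ | $\delta^2$ |
| polar-core vortex | $\sqrt{p_0}\,e_3\varphi_0+\sqrt{p_1}\,e_+\varphi_1$ | $p_0^2$ |
| $\pi$-disclination | $\sqrt{1-x}\,e_+\varphi_0+\sqrt x\,e_-\varphi_1$ | $2x(1-x)$ |
| disclination pair | $\sqrt{1-x}\,e_3\varphi_0+\sqrt x\,e_1\varphi_1$ | $(1-x)^2+x^2/2$ |

Here

$$\delta(p)=p_1/\sqrt2-\sqrt{p_0p_2},$$

which is a convex function of $p$. We write $X_+=\max(X,0)$.

## III. Lowest Landau level calculus

### A. Two inequalities for the ferromagnetic gas

The first inequality says that two orthogonal orbitals cannot both be fully polarized without a cost in $t_{01}$. It uses the fact that spin space is three dimensional.

**Lemma 1.** $(p_0-|t_{00}|)(p_1-|t_{11}|)\le(|\gamma_{01}|+|t_{01}|)^2$.

*Proof.* The real vector $R_j=\mathrm{Re}(e^{i\theta_j}v_j)$ has $|R_j|^2\ge(p_j-|t_{jj}|)/2$. If both factors on the left are positive, each $R_j$ traces a nondegenerate ellipse as $\theta_j$ varies. The planes of the two ellipses share a line, so the phases can be chosen with $R_0\parallel R_1$. Then $|R_0||R_1|=|R_0\cdot R_1|\le(|\gamma_{01}|+|t_{01}|)/2$. ∎

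The second bounds the energy cost of the overlap $\gamma_{01}$.

**Lemma 2.** If $P_2\le4/9$, then $A'+P_3/12\ge\frac4{15}|\gamma_{01}|^2$.

*Proof.* Put $g_j=\sqrt{j+1}\,\gamma_{j,j+1}$. Keeping only the first angular harmonics of $\rho$ and using Vandermonde's identity,

$$A'\ge\sum_{jk}\frac{(j+k+1)!\;g_j\bar g_k}{2^{j+k}(j+1)!\,(k+1)!}=\sum_{n\ge0}\frac{|M_n|^2}{n+1},\qquad M_n=\sum_j\binom jn2^{-j}g_j .$$

Comparing coefficients gives

$$g_0=M_0-M_1+\tfrac14M_2+\sum_{j\ge2}\epsilon_jg_j,\qquad \epsilon_j=2^{-j-3}(j-1)(8-j).$$

For $j\ge2$ we have $(j+1)\epsilon_j^2\le27/256$, and $|\gamma_{j,j+1}|^2\le p_jp_{j+1}$. The squared modulus of the last sum is thus at most $\frac{27}{256}P_2P_3\le\frac9{16}\cdot\frac{P_3}{12}$. By Cauchy–Schwarz,

$$|g_0|^2\le\left(1+2+\tfrac3{16}+\tfrac9{16}\right)\left(A'+\tfrac{P_3}{12}\right).\qquad∎$$

### B. An inequality for the antiferromagnetic gas

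We decompose the pair state $\Psi=\psi\otimes\psi$ by relative angular momentum, following Haldane [9]. Let $\hat a$ be the orbital lowering operator, $\hat b=(\hat a_1-\hat a_2)/\sqrt2$, and $\Pi_m$ the projector onto $\hat b^\dagger\hat b=m$. Define

$$W_m=\langle\Psi|\Pi_m|\Psi\rangle,\qquad U_m=\langle\Psi|\Pi_m\,\mathbf S_1\cdot\mathbf S_2|\Psi\rangle .$$

The contact interaction acts only at $m=0$, so $W_0=A$, $U_0=A-B$ and $E=\sigma\ell+W_0+cU_0$. As in the scalar theory [6],

$$\sum W_m=1,\qquad \sum mW_m=\ell-|\langle\hat a\rangle|^2\le\ell .$$

Bose symmetry pairs odd $m$ with total spin 1, and even $m$ with total spin 0 or 2. Hence

$$U_m=-W_m\quad(m\text{ odd}),\qquad -2W_m\le U_m\le W_m\quad(m\text{ even}).\tag{5}$$

One more constraint comes from positivity of the spin structure factor. With $D(k)=e^{k\hat a^\dagger-\bar k\hat a}$,

$$0\le|\langle\psi|D(k)\mathbf S|\psi\rangle|^2=\langle\Psi|e^{\sqrt2(k\hat b^\dagger-\bar k\hat b)}\,\mathbf S_1\cdot\mathbf S_2|\Psi\rangle .$$

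Averaging over the direction of $k$ replaces the exponential by its diagonal part, $e^{-u/2}\sum_mL_m(u)\Pi_m$. Here $u=2|k|^2$ and $L_m$ is a Laguerre polynomial. Unitarity gives $|L_m(u)|\le e^{u/2}$, and we obtain

$$\sum_mL_m(u)\,U_m\ge0\qquad(u\ge0).\tag{6}$$

In the spirit of linear programming bounds for crystals [10], we use Eq. (6) at the wavenumber where the spin structure factor of a $\pi$-disclination vanishes. This is $u=4-2/x$.

**Lemma 3.** Let $\frac12\le x\le\frac7{12}$, $c_x=x^2/(2-5x^2)$ and $\sigma_x=1+3c_x-(1+5c_x)x$. Every state satisfies

$$\sigma_x\ell+W_0+c_xU_0\ge1 .$$

*Proof.* With $u=4-2/x\in[0,\frac47]$, one has $1/c_x=3-4u+u^2/2$ and $\sigma_x/c_x=2-3u+u^2/2$. The sum rules and Eq. (6) give

$$\frac{\sigma_x\ell+W_0+c_xU_0-1}{c_x}\ge\sum_{m\ge1}(\alpha_mW_m-L_mU_m),\qquad \alpha_m=\frac{m\sigma_x-1}{c_x}.$$

By Eq. (5), it suffices that $\alpha_m+L_m\ge0$ for odd $m$, and that $\alpha_m-L_m\ge0$ and $\alpha_m+2L_m\ge0$ for even $m$.

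For $m=1,2$ we have $\alpha_1=-L_1$ and $\alpha_2=L_2\ge1/49$. For $m=3,4$,

$$\begin{aligned}\alpha_3+L_3&=4-8u+\tfrac52u^2-\tfrac16u^3,\\ \alpha_4-L_4&=4-4u-\tfrac32u^2+\tfrac23u^3-\tfrac1{24}u^4,\\ \alpha_4+2L_4&=7-16u+\tfrac{15}2u^2-\tfrac43u^3+\tfrac1{12}u^4 .\end{aligned}$$

These decrease on $[0,\frac47]$, and at $u=\frac47$ they exceed $0.21$, $1.3$ and $0.06$ respectively.

For $m\ge5$, we have $\alpha_m\ge(22m-43)/49$ and $|L_m|\le e^{2/7}<4/3$. This settles every condition except $\alpha_6+2L_6\ge0$. That one follows from $\alpha_6>1.8$ and $L_6\ge1-6u+\frac{15}2u^2-\frac{10}3u^3>-0.61$. ∎

## IV. Results

### A. Ferromagnetic

For $-1<c<0$, set

$$\kappa=\frac{-c}{1+c},\qquad s=\frac{\sigma}{1+c},\qquad \mathcal E=\frac E{1+c}=s\ell+A+\kappa B .$$

Define the energies

$$E_{\rm sk}=\min_{p_0+p_1+p_2=1}\left[s\ell+A_0(p)+\kappa\delta_+^2\right],\qquad E_{\rm pc}(\kappa)=E_0+\frac{\kappa s^2}{1+2\kappa},$$

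where $E_0=\frac12+s-\frac12s^2$. The second is the energy of the polar-core vortex with $p_0=s/(1+2\kappa)$.

For $\frac13\le s<1$, the first is the energy of a skyrmion. Its occupations $p^*$ are the unique positive solution, with $\delta>0$, of

$$s=p_0-\frac{p_2}4-\lambda(\sqrt2+r)=\frac{p_0}2+\frac{p_1}4+\lambda\left(\sqrt2+\frac1r\right),\qquad r=\sqrt{\frac{p_2}{p_0}},\quad\lambda=\kappa\delta .\tag{7}$$

**Theorem 1.** Let $-1<c<0$.

(a) For $\eta(1+c)\le2$, the uniform ferromagnet is the unique ground state.

(b) For $2<\eta(1+c)\le6$, the minimum of $\mathcal E$ is $\min\{E_{\rm sk},E_{\rm pc}(\kappa)\}$. The ground states are exactly those among the above skyrmion and polar-core vortex which attain it.

(c) If $c\le-1/20$, the skyrmion is the unique ground state throughout $2<\eta(1+c)\le6$.

Both phases in (b) occur. As $\kappa\to0$, $E_{\rm sk}-E_0=\kappa(1-s)^2/2+o(\kappa)$, so the polar-core vortex occupies $2+2\sqrt2<\eta\le6$ in this limit. Appendix A also shows that it is the ground state at $\eta(1+c)=16/3$ for every $\kappa\le1/200$.

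### B. Antiferromagnetic

Define $x_c=\sqrt{2c/(1+5c)}$ and

$$\sigma_c=\begin{cases}1-c,&0<c\le1/3,\\ 1+3c-\sqrt{2c(1+5c)},&1/3\le c\le1.\end{cases}$$

**Theorem 2.** Let $0<c\le1$. The uniform nematic is the unique ground state for $\eta<2/\sigma_c$, and is not a ground state for $\eta>2/\sigma_c$.

(a) If $c<1/3$, the onset is continuous: for $\sigma\le\sigma_c$, every ground state has
$$\min(\ell,\tfrac23)\le\frac{2(\sigma_c-\sigma)}{1-3c}.$$
Just above the onset, no ground state is azimuthally symmetric.

(b) If $c\ge1/3$, the ground state jumps to a $\pi$-disclination, and $\ell$ jumps from $0$ to $x_c$.

As in Ref. [3], "azimuthally symmetric" means that, for some spin axis, the component with projection $\mu=0,\pm1$ lies in the single orbital $j=m+n\mu$, with $m,n$ fixed.

The best $\pi$-disclination has

$$x=\frac{1+3c-\sigma}{1+5c},\qquad E=E_\pi=1+c-\frac{(1+5c)x^2}2,\tag{8}$$

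provided $0<x<1$. We use this $x$ to label the rotation speed.

**Theorem 3.** Let $c>0$ and $x_-=(4-\sqrt2)/7\approx0.369$.

(a) The $\pi$-disclination is not a ground state unless $x_-\le x\le2/3$.

(b) It is the unique ground state if $1/2\le x\le7/12$ and $x>x_c$.

(c) For each $x_1>x_-$ there is a $c_1>0$ such that it is the unique ground state for all $x_1\le x\le2/3$ and $0<c<c_1$.

At weak coupling, the upper boundary of this phase is therefore exactly $\eta=6/(1-c)$. The lower boundary tends to $x_-$ as $c\to0$.

## V. Discussion

### A. Comparison with the variational phase diagram

At the coupling $c=-0.05$ used in Ref. [3], Theorem 1 proves that the $4\pi$ skyrmion is the global minimum for $40/19<\eta\le120/19$.

At $c=+0.05$, Ref. [3] describes a first-order transition from the uniform nematic to the $\pi$-disclination. The energies of those two states cross at $\eta\approx2.51$, but neither is the ground state there. The nematic gives way continuously at $\eta=40/19\approx2.11$, and the disclination cannot be the ground state below $\eta=2.9$. It is the unique ground state for $3.81\le\eta\le4.75$. A direct first-order transition between the two requires $c\ge1/3$.

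### B. Experimental consequences

The measured scattering lengths of $^{87}$Rb give $c\approx-0.0046$ [11], so that $\kappa<1/200$. Within this model, the skyrmion in rubidium is therefore replaced at faster rotation by a polar-core vortex. The spin density at the center is maximal for the skyrmion and zero for the polar-core vortex. The polarized-light imaging proposed in Ref. [3] would distinguish them.

### C. Open questions

We have not determined the nonsymmetric phase of Theorem 2(a), and the constant $c_1$ in Theorem 3(c) is not explicit. The $8\pi$ skyrmion and the clusters of Ref. [3] appear at faster rotation than our bounds reach.

## Appendix A: Proof of Theorem 1

Part (a) is Eq. (3) at $x=0$, together with $B\ge0$. From now on $\frac13\le s<1$, $\psi$ is a ground state, and Eqs. (1) and (2) are used with $s$ in place of $\sigma$.

### 1. Reduction to a few variables

The skyrmion with $p=(2,2,1)/5$ has $\delta=0$ and $\mathcal E=0.8s+0.515$. Comparing with Eq. (4) gives $(s-\frac14)(\ell-0.8)\le\frac1{150}$. Hence $\ell\le0.88$ and $P_2\le\ell/2<4/9$, so Lemma 2 applies.

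Define

$$w=p_0-|t_{00}|,\qquad y=\frac{p_1-|t_{11}|}{\sqrt2},\qquad \nu=\frac{\sqrt2\,\kappa}{1+15\kappa/2}.$$

Since $|t_{02}|\le\sqrt{p_0p_2}$, we have $|b_2|\ge\delta-y$. Cauchy–Schwarz and Lemma 1 give

$$2\kappa|t_{01}|^2+\tfrac4{15}|\gamma_{01}|^2\ge\frac{(|t_{01}|+|\gamma_{01}|)^2}{1/(2\kappa)+15/4}\ge2\nu wy .$$

Consequently

$$\mathcal E\ge F+Q,\qquad F=s\ell+A_0(p)-\frac{P_3}{12},\qquad Q=\kappa(p_0-w)^2+2\nu wy+\kappa(\delta-y)_+^2 .\tag{A1}$$

### 2. Two bounds on $F$

By Eq. (2), $h_j-\frac1{12}\ge h_2$ for all $j\ge3$. Take $q=(a,1-a,0)$ with $a=\min(p_0,s)$. Then $h_1-h_0=s-a$ and $h_2\ge h_1$, so Eq. (1) yields

$$F\ge E_0+\tfrac12(s-p_0)_+^2,\qquad\text{and hence}\qquad F+\kappa'p_0^2\ge E_{\rm pc}(\kappa')\tag{A2}$$

for every $\kappa'>0$. The second bound is an equality only when $p_0=s/(1+2\kappa')$ and $P_2=0$.

The function defining $E_{\rm sk}$ is strictly convex, so it has a unique minimizer $p^*$. We claim that $\delta_*=\delta(p^*)>0$. Otherwise, move a fraction $\epsilon$ of the way toward $(s,1-s,0)$. By Eq. (3), this lowers $s\ell+A_0$ at order $\epsilon$, while the last term is only $O(\epsilon^2)$.

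The point $p^*$ is also interior. If exactly one of $p_0^*,p_2^*$ vanished, populating it would lower $\delta$ at order $\sqrt\epsilon$. If both vanished, populating orbital 0 would lower both $s\ell+A_0$ and $\delta$.

With $q=p^*$, $r=\sqrt{p_2^*/p_0^*}$ and $\lambda=\kappa\delta_*$, the Lagrange conditions are

$$h_0-\lambda r=h_1+\sqrt2\lambda=h_2-\lambda/r,$$

which is Eq. (7). Since $rp_0+p_2/r-\sqrt2p_1\ge-2\delta$, Eq. (1) now gives, for every $p$,

$$F+\kappa\delta_+^2\ \ge\ F+2\lambda\delta-\lambda\delta_*\ \ge\ E_{\rm sk}.\tag{A3}$$

The last inequality is strict unless $p=p^*$.

We record how the skyrmion is recognized. Suppose that

$$\mathcal E=E_{\rm sk},\qquad p=p^*,\qquad y=0,\qquad w=p_0.\tag{A4}$$

Then $A'+\kappa B=\kappa\delta_*^2$, while $|b_2|\ge\delta_*$. So $\gamma$ is diagonal and $t_{00}=t_{01}=0$. After a spin rotation, $v_0\propto e_+$, $v_1\propto e_3$ and $v_2\propto e_-$. The condition $|b_2|=\delta_*$ fixes the remaining relative phase, and $\psi$ is the skyrmion.

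### 3. Upper bounds on $E_{\rm sk}$

We will need

$$E_{\rm sk}-E_0<\Gamma s^2,\qquad \Gamma=\begin{cases}\frac1{25}+\frac\kappa8,&\frac1{19}\le\kappa\le\frac17,\\[2pt] \frac1{10},&\kappa\ge\frac17.\end{cases}\tag{A5}$$

A trial $p$ establishes this wherever

$$f=(\tfrac12-\Gamma)s^2-(p_0-p_2)s+A_0(p)-\tfrac12+\kappa\delta^2<0 .$$

Since $f$ is convex in $s$ and affine in $\kappa$, only the endpoints of each range need to be checked:

| $\kappa$ | $s$ | $p\propto$ | $A_0$ | $\delta^2$ | $f$ at all endpoints |
|---|---|---|---|---|---|
| $[\frac1{19},\frac17]$ | $[\frac13,\frac5{12}]$ | $(9,10,2)$ | $493/882$ | $8/441$ | $<-0.0002$ |
| $[\frac1{19},\frac17]$ | $[\frac5{12},\frac{11}{20}]$ | $(8,7,1)$ | $1233/2048$ | $9/512$ | $<-0.0004$ |
| $\ge\frac17$ | $[\frac13,\frac12]$ | $(25,20,8)$ | $1569/2809$ | $0$ | $<-0.001$ |
| $\ge\frac17$ | $[\frac12,1]$ | $(25,10,2)$ | $1933/2738$ | $0$ | $<-0.004$ |

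In the remaining range, $s\ge\frac{11}{20}$ and $\kappa\le\frac17$, the trial $(s,1-s,0)$ gives $E_{\rm sk}-E_0\le\kappa(1-s)^2/2<0.34\,\kappa s^2<\Gamma s^2$.

### 4. The case $\kappa\le1/7$

Put $\theta=\min(1,\nu/\kappa)$, $\zeta=\min(\delta_+,\theta p_0)$, $w'=\min(\theta w,\zeta)$ and $y'=\min(y,\zeta)$. Then $p_0-w\ge\zeta-w'$ and $(\delta-y)_+\ge\zeta-y'$, so

$$Q/\kappa\ge(\zeta-w')^2+2w'y'+(\zeta-y')^2=\zeta^2+(\zeta-w'-y')^2 .\tag{A6}$$

*Suppose $\delta_+<\theta p_0$.* Equations (A1), (A3) and (A6) give $\mathcal E\ge E_{\rm sk}$. As $\psi$ is a ground state, all these bounds are equalities, so $p=p^*$ and $\zeta=\delta_*>0$. Because $\zeta<\theta p_0$, the equality $p_0-w=\zeta-w'$ forces $w'=\zeta$ and $w=p_0$. Equality in (A6) then forces $y=0$. This is (A4).

*Suppose $\delta_+\ge\theta p_0$.* Now (A2) gives $\mathcal E\ge E_{\rm pc}(\kappa')$ with $\kappa'=\kappa\theta^2$. For $\frac1{19}\le\kappa\le\frac17$,

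$$\frac{\kappa'}{1+2\kappa'}=\min\left\{\frac\kappa{1+2\kappa},\ \frac{2\kappa}{1+19\kappa+225\kappa^2/4}\right\}\ge\frac1{25}+\frac\kappa8 .$$

After clearing denominators, each of these inequalities compares a linear function with a convex one, and each holds at both endpoints. By (A5) we get $\mathcal E>E_{\rm sk}$, a contradiction.

For $\kappa<\frac1{19}$ we have $\nu>\kappa$ and $\theta=1$, so $\mathcal E=E_{\rm pc}(\kappa)$. Equality requires $p_0=s/(1+2\kappa)$, $P_2=0$ and $wy=0$. If $y=0$, then (A1) and (A3) give $\mathcal E>E_{\rm sk}$, since $p\ne p^*$. Thus $w=0$.

It follows that $|b_0|=p_0$, and so $A'=0$ and $b_1=b_2=0$. Then $v_0$ is real up to a phase, $v_1$ is orthogonal to it, and $v_1\cdot v_1=0$. This is the polar-core vortex.

### 5. The case $\kappa\ge1/7$

Let $\xi=1/\kappa\le7$ and $\Lambda=2\lambda/\nu=\sqrt2\lambda(\xi+\frac{15}2)$. We first show that $\Lambda\le s$.

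The first equation in (7) gives $p_0^*\ge s+\lambda(\sqrt2+r)$. Insert this and $p_1^*=\sqrt2(\xi\lambda+rp_0^*)$ into the second, to find

$$\lambda\left[\sqrt2(\xi+6)+4/r+4r\right]\le(2-\sqrt2r)s .$$

Thus $\Lambda\le s$ follows if $\sqrt2(\xi+9)\le4/r+(2\xi+19)r$. The right side is at least $4\sqrt{2\xi+19}$. This suffices whenever $\xi^2+2\xi\le71$, which holds for $\xi\le7$.

Replacing the last term of $Q$ by its tangent at $\delta_*$ gives

$$Q\ge2\lambda\delta-\lambda\delta_*+R,\qquad R=\kappa(p_0-w)^2-\nu y(\Lambda-2w).$$

If $R\ge0$, then (A3) gives $\mathcal E\ge E_{\rm sk}$. Equality requires $p=p^*$, $\delta-y=\delta_*$ and $R=0$, which is (A4).

If $R<0$, then $2w<\Lambda\le s$ and $\nu y>\kappa(p_0-w)^2/(\Lambda-2w)$. Therefore

$$Q\ge\frac{\kappa\Lambda(p_0-w)^2}{\Lambda-2w}\ge\frac{\kappa s(p_0-w)^2}{s-2w}\ge\kappa s(2p_0-s).$$

The last step uses $(p_0-w)^2-(2p_0-s)(s-2w)=(p_0+w-s)^2$. Since also $Q\ge0$, the first bound in (A2) yields

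$$\mathcal E-E_0\ge\tfrac12(s-p_0)_+^2+\tfrac s7(2p_0-s)\ge\tfrac5{49}s^2>\tfrac1{10}s^2 .$$

This contradicts (A5). Since $\kappa\ge\frac1{19}$ is equivalent to $c\le-\frac1{20}$, parts (b) and (c) are proved. ∎

### 6. The polar-core phase at $s=3/8$

Write $p_0=\frac38+\Delta$. On three orbitals, Eq. (1) gives

$$s\ell+A_0-E_0=\tfrac38\Delta^2+\tfrac18(p_2-\Delta)^2+\tfrac1{32}p_2 .$$

The bounds $\delta_+^2\ge\frac45\delta-\frac4{25}$ and $2\sqrt{p_0p_2}\le p_0/14+14p_2$ give

$$\delta_+^2\ge0.182-0.6|\Delta|-6.2p_2 .$$

For $\kappa\le\frac1{200}$ we conclude that $E_{\rm sk}-E_0\ge0.182\kappa-0.24\kappa^2$. This exceeds $\frac9{64}\kappa>E_{\rm pc}-E_0$.

## Appendix B: Proofs of Theorems 2 and 3

### 1. Theorem 3(a)

A disclination pair with the same $x$ has the same $\ell$ and $A$. Its energy is lower if $(1-x)^2+x^2/2>2x(1-x)$, which holds for $x<x_-$.

Next, transfer a weight $\epsilon$ from $e_-\varphi_1$ to $e_3\varphi_2$. By Eq. (2), the energy changes by $G_2\epsilon+O(\epsilon^2)$, where

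$$G_2=\sigma-(1+c)\left(\tfrac12-\tfrac x4\right)+2c(1-x)=\tfrac14(1+9c)(2-3x).$$

This is negative for $x>2/3$.

### 2. Theorem 3(b)

Fix $x$ and $\psi$, and let $\sigma$ depend on $c$ through Eq. (8). Then $E-E_\pi$ is an affine function of $c$. It is nonnegative at $c=0$ by Eq. (3). It is nonnegative at $c=c_x$, where $E_\pi=1$, by Lemma 3.

The condition $x>x_c$ is equivalent to $c<c_x$. Hence $E\ge E_\pi$, and equality forces equality in Eq. (3). In that case $\psi=\sqrt{1-x}\,n_0\varphi_0+\sqrt x\,n_1\varphi_1$ with $n_0,n_1$ orthonormal.

Complete these to an orthonormal basis of $\mathbb C^3$. The matrix $n_j\cdot n_k$ is symmetric and unitary. Setting $\tau^2=1-|n_0\cdot n_1|^2$, all other entries in its first two rows have modulus at most $\tau$. Thus

$$B\le2x(1-x)-\left[2x(1-x)-(1-x)^2-\tfrac12x^2\right]\tau^2 .$$

The bracket is positive for $x_-<x\le\frac23$, so $\tau=0$. Then $n_1\propto\bar n_0$ and $n_0\cdot n_0=0$, which is the $\pi$-disclination.

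### 3. Theorem 3(c)

Here $C$ denotes positive constants depending only on $x_1$. With $q=(1-x,x,0)$, Eqs. (1) and (2) give

$$E-E_\pi=(1+c)\left[A_0(p-q)+A'\right]+\sum_{j\ge2}G_jp_j-2c(p_0-q_0)(p_1-q_1)-c(B-2p_0p_1).$$

For $x\le\frac23$ we have $G_2\ge0$ and $\sigma\ge(1-c)/3$. Hence $G_j\ge(1-7c)/12$ for $j\ge3$. Define

$$\epsilon^2=\sum_{j,k\le2}|\gamma_{jk}-q_j\delta_{jk}|^2+P_3 .$$

The square bracket above equals $2\pi\|\rho-\rho_q\|_2^2$, where $\rho_q$ is the density of the disclination. On $3\times3$ matrices $\gamma$, this norm is equivalent to the matrix norm. The orbitals $j\ge3$ change $\rho$ by at most $C\sqrt{P_3}$ in $L^2$, because $\sup|\chi|\le\|\chi\|_2/\sqrt\pi$ for any lowest Landau level function $\chi$. So, for small $c$,

$$E-E_\pi\ge\epsilon^2/C-c(B-2p_0p_1).\tag{B1}$$

As $B\le A\le1$, a ground state has $\epsilon^2\le Cc$.

The Gram–Schmidt procedure provides an orthonormal basis in which

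$$v_0=\sqrt{p_0}\,n_0,\qquad v_1=\beta n_1+O(\epsilon)n_0,\qquad v_2=O(\sqrt\epsilon)n_2+O(\epsilon),$$

with $|\beta|^2\le p_1$. With $\tau$ defined as before,

$$|t_{00}|\le p_0\tau,\qquad |t_{01}|^2\le p_0p_1(1-\tau^2)+C\epsilon\tau,\qquad |t_{11}|\le p_1\tau+C\epsilon,$$

$$|t_{02}|,\ |t_{12}|\le C(\sqrt\epsilon\,\tau+\epsilon),\qquad |t_{22}|\le\epsilon .$$

The orbitals $j\ge3$ affect only the $b_n$ with $n\ge3$, and change that sequence by at most $C\epsilon$ in norm. Therefore

$$B-2p_0p_1\le-\left(2p_0p_1-p_0^2-\tfrac12p_1^2\right)\tau^2+C\left(\sqrt\epsilon\,\tau^2+\epsilon\tau+\epsilon^2\right)\le-\tau^2/C+C\epsilon^2$$

once $\epsilon$ is small. Inserting this in (B1) shows that, for small $c$, $E\le E_\pi$ forces $\epsilon=\tau=0$. ∎

### 4. Theorem 2

Among states with $\ell=0$, the uniform nematic is the unique minimizer, with $E=1$.

Let $\frac13\le c\le1$. Then $\frac12\le x_c<\frac7{12}$, and Lemma 3 at $x=x_c$ gives $E\ge1+(\sigma-\sigma_c)\ell$. The $\pi$-disclination with weight $x_c$ saturates this bound, which fixes the threshold. Theorem 3(b) identifies the ground state just beyond it.

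Let $0<c<\frac13$, and write $W_0+cU_0=(1-3c)A+3c(W_0+U_0/3)$. Bound the first term by Eq. (3) with $x=\min(\ell,\frac23)$, and the second by Lemma 3 with $x=\frac12$. The result is

$$E-1\ge\ell\left[\sigma-(1-c)+\tfrac12(1-3c)\min(\ell,\tfrac23)\right].$$

Conversely, the disclination pair has $E=1+(\sigma-1+c)x+(1-2c)x^2/2$. This is below 1 for small $x$ whenever $\sigma<1-c$. Together these prove the threshold and the bound on $\ell$.

Finally, suppose an azimuthally symmetric state is a ground state just above the onset. Then $\ell$ is small but nonzero, so $n\ne0$ and $v_0$ is proportional to $e_3$ or $e_\pm$. The choice $e_\pm$ gives $E$ close to $1+c$, which is too large. Hence $m=0$, and

$$\psi=\sqrt{p_0}\,e_3\varphi_0+\sqrt{p_j}\,e_\pm\varphi_j$$

up to phases, for a single $j\ge1$. Replacing $e_\pm$ by $e_1$ leaves $\gamma$ unchanged and strictly increases $B$. This lowers the energy, a contradiction. ∎
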